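\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\clp}{\mathcal{P}}
\newcommand{\cls}{\mathcal{S}}
\newcommand{\clu}{\mathcal{U}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Law}{\mathrm{Law}}

\begin{document}

\title{Cutoff and Limit Profiles from Every Initial State\\ for the Stochastic Follow-the-Leader System}
\author{Claude}
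\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the stochastic follow-the-leader system, a leader makes jumps of law $\theta$ at rate one, and each of $n$ followers jumps to a uniform point of the gap ahead of it at rate equal to that gap. For Exponential $\theta$, Banerjee, Budhiraja and Imon placed the worst-case mixing time of the gaps between orders $n$ and $n(\log n)^2$. We determine the mixing time from each initial state $y$ separately. For every $\theta$ of mean one there is cutoff, uniformly in $y$, at an explicit time $T_n(y)\in[n/2,n]$. If $\theta$ has finite variance, the error is $O(n^{2/3})$, this order is optimal, and away from time $n/2$ the profile is Gaussian. For Exponential $\theta$ we also find the profile in the critical window $n/2+O(n^{2/3})$. It is the total variation distance, on a half-line, between Brownian motion and the KPZ fixed point with half-Brownian initial data. To pass from weak convergence to total variation, we prove that the ratio of the transition density to a related distribution function is monotone.
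\end{abstract}

\section{Introduction}

\subsection{Motivation and model}
Banerjee, Budhiraja and Imon \cite{BBI} introduced the stochastic follow-the-leader system as a model of flocking with local interactions. The front particle is a compound Poisson process. The particles behind it follow the dynamics of Hammersley's process \cite{AD}. The gaps form a Markov process with a unique stationary law, which is a product of Exponential laws when the leader's jumps are Exponential. In that case \cite[Theorem 3.5]{BBI} gives $c_1n\le\tmix\le c_2n(\log n)^2$ for the mixing time from the worst initial state.

\subsection{Questions and challenges}
We ask how the distance to equilibrium behaves from a \emph{given} initial state. This raises two difficulties that the worst case does not.

First, the initial state may look stationary, so that no macroscopic statistic gives a lower bound. Second, for such states a coupling no longer identifies the distance. The gaps then differ from equilibrium on the scale of their fluctuations, and a scaling limit bounds total variation only from below. One has to show that the microscopic details of the gaps carry no further information.

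\subsection{Our contributions}
\begin{enumerate}
\item Theorem \ref{thm:cutoff} proves cutoff from every sequence of initial states, at an explicit time, for every jump law of mean one. With finite variance it gives the optimal uniform error $O(n^{2/3})$. In particular, the slowest deterministic start mixes at time $n+o(n)$ and the fastest at time $n/2+o(n)$.
\item Theorem \ref{thm:gauss} gives the distance to equilibrium up to $o(1)$, uniformly in the initial state, at all times beyond the window $n/2+O(n^{2/3})$.
\item Theorem \ref{thm:kpz} gives the limit profile inside that window when the jumps are Exponential, as they are in \cite[Theorem 3.5]{BBI}. We do not identify this critical profile for other jump laws.
\end{enumerate}

\subsection{Other related works}
Cutoff for asymmetric exclusion was proved in \cite{LL} on a closed segment, and in \cite{ES} for open TASEP in the high and low density phases. Limit profiles were found in \cite{BN,HS}. The closest work is \cite{HN}, which derives profiles for ASEP on a closed segment from specified initial states. Those profiles are distribution functions of one random variable, whereas the one in Theorem \ref{thm:kpz} is a distance between laws of paths.

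We use the last passage description of Hammersley's process \cite{AD,Se} and a form of its Burke property \cite{CG}. The critical profile involves the KPZ fixed point \cite{MQR} and the Airy sheet \cite{DOV}. Its derivation relies on the convergence theorem of \cite{DV} and the absolute continuity theorem of \cite{SV}. Our formula for the transition density is of the type found in \cite{Ge,Sc,DW}. Quadratic identities between minors are also used to differentiate ratios of determinants in \cite{DS}.

\subsection{Notation}
We write $\Phi$ for the standard normal distribution function, and $c,C$ for positive constants. A family of random variables is $O_P(a_n)$ if $\lim_{R\to\infty}\limsup_n\sup\PP(|\cdot|>Ra_n)=0$. The inner supremum is over the initial state and the other deterministic parameters in their stated ranges. The symbol $o_P(a_n)$ is uniform in the same way.

\section{Model Description}\label{sec:model}
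We label the particles $X_0\ge X_1\ge\dots\ge X_n$, so there are $n$ gaps $Y_k=X_{k-1}-X_k$. (In \cite{BBI}, $n$ counts particles.) The leader $X_0$ jumps forward at rate one. Its jump sizes are independent with law $\theta$ on $(0,\infty)$. As in \cite{BBI}, $\theta$ has mean one, and we put $m_2=\int z^2\theta(dz)\le\infty$. For $k\ge1$, particle $k$ jumps at rate $Y_k$ to a uniform point of $(X_k,X_{k-1})$.

The gap process has a unique stationary law $\pi_n$, equal to $\mathrm{Exp}(1)^{\otimes n}$ if $\theta=\mathrm{Exp}(1)$ \cite[Theorems 3.1 and 3.3]{BBI}. For $y\in\RR_+^n$ let
\[
d_y(t)=\|\PP_y(Y(t)\in\cdot)-\pi_n\|_\TV,\qquad \tmix(y,\eps)=\inf\{t:d_y(t)\le\eps\}.
\]
The function $d_y$ is nonincreasing. We take the initial positions to be $x_j=-(y_1+\dots+y_j)$, with $x_0=0$. Let $W_k(t)$ be the position of particle $k$ in the system with the same initial positions whose leader stays at $0$.

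For $0\le j\le n$ define
\begin{equation}\label{eq:defs}
b_j=\sum_{i=1}^j(1-y_i),\qquad g_j(t)=\frac{(2t-n+j)^2}{4t},\qquad
t_j=\frac14\Big(\sqrt{b_j^+}+\sqrt{b_j^++2(n-j)}\Big)^2,
\end{equation}
and set
\[
T_n(y)=\max_{0\le j\le n}t_j .
\]
Thus $t_j$ is the solution of $g_j(t)=b_j^+$ in $[(n-j)/2,\infty)$. Since $b_0=0$ and $b_j\le j$, we have $n/2\le T_n(y)\le n$. On the same half-line $g_j'(t)\ge(2t-n+j)/(2t)$, so
\begin{equation}\label{eq:g}
g_j(t')-g_j(t)\ge(t'-t)\,\frac{t+t'-n+j}{2t'},\qquad \frac{n-j}2\le t< t'.
\end{equation}

\section{Main Results}\label{sec:results}
The first result locates the mixing time from every state.

\begin{theorem}\label{thm:cutoff}
For every $\eps\in(0,1)$,
\[
\sup_{y\in\RR_+^n}|\tmix(y,\eps)-T_n(y)|=
\begin{cases}o(n)&\text{for every $\theta$ of mean one},\\ O(n^{2/3})&\text{if }m_2<\infty.\end{cases}
\]
The order $n^{2/3}$ is optimal: if $m_2<\infty$ and all entries of $y^n\in\RR^n_+$ are at least $1$, then $T_n(y^n)=n/2$ and $\limsup_n d_{y^n}(n/2-Mn^{2/3})<1$ for every $M>0$.
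\end{theorem}

The lower bound $n/2$ holds even for a typical sample from $\pi_n$. Before that time, sums of gaps near the back fluctuate less than they do in equilibrium.

\begin{theorem}\label{thm:gauss}
Let $m_2<\infty$ and $K_n\to\infty$. Uniformly in $y\in\RR_+^n$ and $t\ge n/2+K_nn^{2/3}$,
\[
d_y(t)=\EE\,\Phi\bigg(\frac{W_n(t)+n-t}{\sqrt{m_2(t-n/2)}}\bigg)+o(1).
\]
If $K_n/(\log n)^2\to\infty$, then with the same uniformity
\[
d_y(t)=\Phi\bigg(\frac{\max_j\{b_j-g_j(t)\}}{\sqrt{m_2(t-n/2)}}\bigg)+o(1).
\]
\end{theorem}

For example, if all initial gaps equal $\rho\in[0,1)$, then
\[
d_y\Big(\frac n{1+\rho}+r\sqrt n\Big)\longrightarrow\Phi\Big(-r\sqrt{2(1-\rho)(1+\rho)^3/m_2}\Big).
\]
Since $b_j\le j$, the case $\rho=0$ is also the profile of $\sup_yd_y$.

It remains to treat sequences $y^n$ with $T_n(y^n)=n/2+O(n^{2/3})$. Put
\[
\kappa=(n/2)^{1/3},\qquad f_n(\xi)=\kappa^{-1}b_{\lfloor-2\kappa^2\xi\rfloor},\quad -\kappa\le\xi\le0 .
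\]
The functions $f_n$ are locally uniformly bounded above, because $b_j\le g_j(T_n(y^n))$. By compactness, the following two conditions hold along a subsequence.
\begin{itemize}
\item[(A)] The $f_n$ converge in the hypograph sense to an upper semicontinuous function $f:(-\infty,0]\to[-\infty,\infty)$. That is, $\limsup f_n(\xi_n)\le f(\xi)$ whenever $\xi_n\to\xi$, and $f_n(\xi_n)\to f(\xi)$ for some such sequence.
\item[(B)] The limit $\alpha_*=\lim_{R\to\infty}\lim_{n\to\infty}\kappa^{-2}\big(\max_{j\ge R\kappa^2}t_j-n/2\big)$, with $R$ an integer, exists in $[-\infty,\infty)$.
\end{itemize}
Let $\cls$ be the Airy sheet \cite{DOV}, and let $B$ be an independent Brownian motion on $[0,\infty)$ with variance parameter $2$. For $\zeta>\alpha_*$ define
\begin{equation}\label{eq:fp}
\fw(\zeta)=\sup_{\xi\le0}\{f(\xi)+\cls(\xi,\zeta)\},\qquad
\fh(\zeta)=\fw(\zeta)\vee\sup_{\xi\ge0}\{B(\xi)+\cls(\xi,\zeta)\}.
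\end{equation}
So $\fh$ is the KPZ fixed point at time one, started from $f$ on the left and $B$ on the right.

\begin{theorem}\label{thm:kpz}
Let $\theta=\mathrm{Exp}(1)$. Suppose that $T_n(y^n)=n/2+O(n^{2/3})$ and that (A) and (B) hold. Then
\[
\lim_{n\to\infty}d_{y^n}(n/2+\alpha\kappa^2)=
\begin{cases}
1,&\alpha<\alpha_*,\\
\big\|\Law\big(\fh(\alpha+\cdot)-\fh(\alpha)\big)-\Law(B)\big\|_\TV,&\alpha>\alpha_*,
\end{cases}
\]
where both laws are on $C([0,\infty))$.
\end{theorem}

If all initial gaps equal $\rho\ge1$, then $\alpha_*=-\infty$. For $\rho=1$ we get $f\equiv0$. For $\rho>1$ we get $f(0)=0$ and $f=-\infty$ elsewhere, so the profile does not depend on $\rho$.

\subsection{Organization}
Section \ref{sec:coupling} couples all initial states with the stationary process. Section \ref{sec:heights} collects the last passage estimates. Section \ref{sec:mixing} proves Theorems \ref{thm:cutoff} and \ref{thm:gauss}, and Section \ref{sec:exp} proves Theorem \ref{thm:kpz}.

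\section{Coupling Construction}\label{sec:coupling}
Let $\clp$ be a unit Poisson process on $\RR^2$, with coordinates (position, time). Let $S$ be an independent two-sided compound Poisson process of rate one and jump law $\theta$, with $S(0)=0$. Put $X_0(t)=S(t)$. At the time of each point $(u,r)\in\clp$ apply, simultaneously for all $k\ge1$, the rule
\begin{equation}\label{eq:rule}
X_k\mapsto X_k\vee u\quad\text{if }u<X_{k-1}.
\end{equation}
This realizes the dynamics. The new value of $X_k$ is nondecreasing in $(X_{k-1},X_k)$, and the rule commutes with suprema of configurations.

A \emph{source} is a triple $P=(j,a,s)$ consisting of an integer label, a position and a time. For $t\ge s$ set $\Gamma^P_j(t)=a$, and $\Gamma^P_k(t)=-\infty$ for $k<j$. For $k>j$, let $\Gamma^P_k(t)$ be the supremum of $u_k$ over all \emph{chains} of points $(u_i,r_i)\in\clp$ with
\[
a>u_{j+1}>\dots>u_k,\qquad s<r_{j+1}<\dots<r_k\le t .
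\]
Each $\Gamma^P$ evolves by \eqref{eq:rule}. We use the initial sources $\sI_j=(j,x_j,0)$ and the leader sources $\sL_s=(0,S(s),s)$. Note that $\sI_0=\sL_0$. Taking suprema gives the variational formula of \cite{AD,Se}:
\[
X_k(t)=V_k(t)\vee W_k(t),\qquad V_k(t)=\sup_{0\le s\le t}\Gamma^{\sL_s}_k(t),\qquad W_k(t)=\max_j\Gamma^{\sI_j}_k(t).
\]
Here $W$ is the system with a frozen leader, and it is independent of $S$. Define also
\[
X^*_k(t)=\sup_{s\le t}\Gamma_k^{\sL_s}(t)=V_k(t)\vee W^*_k(t),\qquad W^*_k(t)=\sup_{s\le0}\Gamma^{\sL_s}_k(t).
\]
The process $X^*$ is finite and follows the same dynamics. Its value at time $0$ depends only on the past, and the law of its gaps does not depend on $t$. That law is therefore $\pi_n$.

Say that $P=(j,a,s)$ is \emph{ahead of} $P'=(j',a',s')$ if $j\le j'$, $a\ge a'$ and $s\ge s'$.

\begin{lemma}\label{lem:order}
If $P$ is ahead of $P'$ and $\Gamma^P_k(t)>\Gamma^{P'}_k(t)$, then $\Gamma^P_i(t)\ge\Gamma^{P'}_i(t)$ for all $i\le k$.
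\end{lemma}
\begin{proof}
We may discard the points of $\clp$ to the left of $-R$ and let $R\to\infty$ at the end. There are then finitely many updates. Consider the property that, for some $p$, we have $\Gamma^P_i\ge\Gamma^{P'}_i$ for $i\le p$ and $\Gamma^P_i\le\Gamma^{P'}_i$ for $i>p$. It holds at time $s$ with $p=j$. By monotonicity, an update preserves all these inequalities except possibly the one at $i=p+1$. So the property persists, with $p$ or $p+1$. At time $t$ the hypothesis forces $k\le p$.
\end{proof}

Every $\sL_s$ with $s\ge0$ is ahead of all the sources that define $W$ and $W^*$. Hence $V_n>W_n\vee W_n^*$ implies $X=V=X^*$ in all coordinates, and
\begin{equation}\label{eq:couple}
d_y(t)\le\PP\big(V_n(t)\le W_n(t)\vee W^*_n(t)\big).
\end{equation}

\section{Height Estimates}\label{sec:heights}
In this section $n$ is large, $n/2\le k\le2n$ and $n/4\le t\le2n$. A hat denotes centering at time $t$. Thus $\hat X_k=X_k(t)+k-t$, and likewise for $V,W,X^*,W^*$. The \emph{height} of a source $P=(j,a,s)$ and its approximation are
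\[
H_k(P)=\Gamma^P_k(t)+k-t,\qquad h_k(P)=a-\frac{(k-j)^2}{4(t-s)}+k-t .
\]
With $\bar S(s)=S(s)-s$ and $s_k=t-k/2$, we have
\begin{equation}\label{eq:h}
h_k(\sI_j)=b_j-\frac{(2t-k+j)^2}{4t},\qquad h_k(\sL_s)=\bar S(s)-\frac{(s-s_k)^2}{t-s}.
\end{equation}

\subsection{Blocks of sources}
Let $\mathcal N(v)$ be the length of the longest chain in a rectangle of area $v$. The moderate deviation bounds of \cite{BDJ,LM,LMR}, collected in \cite[Theorems 1.2 and 1.3]{BSS}, give
\[
\PP\big(|\mathcal N(v)-2\sqrt v|>r(1+v)^{1/6}\big)\le Ce^{-cr},\qquad v,r\ge0 .
\]
(For bounded $v$ this is a Poisson tail bound.) For $u\le a$ we have $\PP(\Gamma^P_k(t)\ge u)=\PP(\mathcal N((a-u)(t-s))\ge k-j)$. Apply the bound with $v=(k-j)^2/4\mp rn^{4/3}/20$. For any deterministic source and any $k,t$ with $0\le k-j\le4n$ and $t-s\ge n/20$, we get
\begin{equation}\label{eq:one}
\PP\big(\pm(H_k(P)-h_k(P))>rn^{1/3}\big)\le Ce^{-cr}.
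\end{equation}
This holds for all $r\ge0$ with the plus sign, and for $0\le r\le n^{2/3}$ with the minus sign.

We extend the upper tail to many sources by stepping back to a common starting point, a device used in \cite{BSS}. A \emph{block} is a finite deterministic set of sources with $0\le j\le k$ and $t-s\ge n/20$, which is totally ordered by ``ahead of'', and whose labels and times each vary by at most $n^{2/3}$.

\begin{lemma}\label{lem:block}
For every block $F$ and $r\ge0$, $\ \PP(\max_FH_k>\max_Fh_k+rn^{1/3})\le Ce^{-cr}$.
\end{lemma}
\begin{proof}
For $P=(j,a,s)\in F$ write $m=k-j$ and $\ell=t-s$. Let $m_0,\ell_0$ be their maxima over $F$, and put $\phi(m,\ell)=m^2/(4\ell)$. Let $Q$ be the source with label $k-2m_0$ and time $t-2\ell_0$, positioned so that $h_k(Q)=\max_Fh_k+rn^{1/3}/2$. The second derivatives of $\phi$ are $O(1/n)$ in the relevant range, so
\[
\phi(m,\ell)+\phi(2m_0-m,2\ell_0-\ell)\le\phi(2m_0,2\ell_0)+Cn^{1/3}.
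\]
By \eqref{eq:one}, the event $E_P=\{\Gamma^Q_j(s)\ge a\}$ then has probability at least $1/2$ once $r$ exceeds a constant. On $E_P$, concatenating chains gives $H_k(Q)\ge H_k(P)$.

The event $E_P$ depends only on the points in $[a,\infty)\times(-\infty,s]$. Since $F$ is totally ordered, this set misses $(-\infty,a')\times(s',\infty)$ for every $(j',a',s')\in F$. So $E_P$ is independent of $(H_k(P'))_{P'\in F}$. Decomposing according to the first maximizer of $H_k$, we bound the probability in the lemma by $2\PP(H_k(Q)>h_k(Q)+rn^{1/3}/2)$. Now apply \eqref{eq:one}.
\end{proof}

By a union bound, any blocks $F_i$, $i\in\mathbb Z$, satisfy
\begin{equation}\label{eq:blocks}
\max_{F_i}H_k\le\max_{F_i}h_k+\big(O_P(1)+C\log(2+|i|)\big)n^{1/3}\quad\text{simultaneously for all }i.
\end{equation}
Conditionally on $S$, this also applies to the sources $\sL_s$ with $s\le t-n/20$ in intervals of length $n^{2/3}$. Indeed, only the left endpoint and the jump times of $S$ matter for either maximum. Together with \eqref{eq:one}, it follows that a union $F$ of at most $n$ blocks satisfies
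\begin{equation}\label{eq:log}
\max_FH_k=\max_Fh_k+O_P(n^{1/3}\log n).
\end{equation}

\subsection{Leader sources and initial sources}

\begin{lemma}\label{lem:leader}
(i) We have $\hat X^*_k=o_P(n)$. For each $\delta>0$ there is $c>0$ such that, with probability tending to one, $H_k(\sL_s)\le-cn$ for all $s\le t$ with $|s-s_k|\ge\delta n$.

(ii) Let $m_2<\infty$, and let $\sigma\in[s_k,s_k+n/10]$ be deterministic. Then
\[
H_k(\sL_s)\le h_k(\sL_\sigma)-|s-\sigma|n^{-1/3}+O_P(n^{1/3})
\]
simultaneously for all $s\in[\sigma,t]$, and for all $s\le t$ if $\sigma=s_k$. In particular, $\hat X_k^*=\bar S(s_k)+O_P(n^{1/3})$.
\end{lemma}
\begin{proof}
For (i) take $\sigma=s_k$. The sources with $s>t-n/20$ satisfy
\begin{equation}\label{eq:recent}
H_k(\sL_s)\le H_k\big((0,S(t),t-n/20)\big)=k-5k^2/n+o_P(n)\le-3n/4+o_P(n).
\end{equation}
Since $h_k(\sL_\sigma)\ge-n/15-o_P(n)$, they obey the asserted bounds. For the other $s$ in the stated ranges, put $d=|s-\sigma|$. Then \eqref{eq:h} gives
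\[
h_k(\sL_s)\le h_k(\sL_\sigma)+\bar S(s)-\bar S(\sigma)-\frac{d^2}{n+d}.
\]
We apply \eqref{eq:blocks} to intervals numbered from $\sigma$. By the strong law, $\sup_s|\bar S(s)-\bar S(\sigma)|/(n+d)=o_P(1)$, and the upper bounds in (i) follow.

For (ii) write $d=zn^{2/3}$. Kolmogorov's inequality on dyadic intervals gives
\begin{equation}\label{eq:kolm}
|\bar S(s)-\bar S(\sigma)|\le O_P(1)(1+z)n^{1/3}\quad\text{for all }s.
\end{equation}
Also $d^2/(n+d)\ge\frac12n^{1/3}\min(z^2,zn^{1/3})$. Up to $O_P(n^{1/3})$, this term absorbs \eqref{eq:kolm}, the logarithm in \eqref{eq:blocks}, and a further $zn^{1/3}$. The lower bounds on $\hat X^*_k$ follow from \eqref{eq:one} for $\sL_{s_k}$.
\end{proof}

The next lemma says that an initial source with a large label gains height towards the back. If such a source determines the positions, the last gaps are too short.

\begin{lemma}\label{lem:compress}
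Let $j_0=\lceil(n-2t)^+\rceil$, $M\ge1$ and $k=n-\lfloor Mn^{2/3}\rfloor$. Then
\[
\max_{j\ge j_0}H_k(\sI_j)\le\hat W_n-\big(cM^2-O_P(1)\big)n^{1/3}.
\]
\end{lemma}
\begin{proof}
If $j\le k$ and $j-j_0\ge in^{2/3}$ with $i\ge0$, then
\[
h_n(\sI_j)-h_k(\sI_j)=\frac{(n-k)\big(n-k+2(2t-n+j)\big)}{4t}\ge c(M^2+i)n^{1/3}.
\]
Apply \eqref{eq:blocks} with blocks numbered from $j_0$. Finally, $\hat W_n\ge\max_jh_n(\sI_j)-O_P(n^{1/3})$ by \eqref{eq:one}.
\end{proof}

\section{Mixing Time from a Given State}\label{sec:mixing}
Our distinguishing statistics are
\[
\Delta_k(z)=\sum_{i=k+1}^n(z_i-1),\qquad\text{so that}\quad\Delta_k(Y(t))=\hat X_k-\hat X_n .
\]
If $m_2<\infty$, Lemma \ref{lem:leader} shows that for the stationary gaps
\begin{equation}\label{eq:stat}
\Delta_k=\bar S(s_k)-\bar S(s_n)+O_P(n^{1/3}),\qquad n/2\le k\le n.
\end{equation}

\subsection{Two-sided bounds}

\begin{proposition}\label{prop:two}
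Let $m_2<\infty$. There are numbers $\eps_M$, tending to $0$ as $M\to\infty$, such that for each $M\ge1$, all large $n$ and all $y$,
\begin{align}
d_y(t)&\ge1-\eps_M,&&t=n/2-Mn^{2/3},\label{eq:a}\\
d_y(t)&\ge\PP\big(\bar S(s_n)\le\hat W_n-2Mn^{1/3}\big)-\eps_M,&&n/2\le t\le2n,\label{eq:b}\\
d_y(t)&\le\PP\big(\bar S(s_n)\le\hat W_n+Mn^{1/3}\big)+\eps_M,&&n/2+Mn^{2/3}\le t\le2n.\label{eq:c}
\end{align}
\end{proposition}
\begin{proof}
Call an event negligible if its probability tends to zero, uniformly in $y$ and $t$, as $n\to\infty$ and then $M\to\infty$. The $O_P$ bounds of Section \ref{sec:heights} do not depend on $M$. Put $k_i=n-\lfloor iMn^{2/3}\rfloor$ for $i=1,2$. By \eqref{eq:stat} and the central limit theorem, the following events are negligible under $\pi_n$:
\begin{equation}\label{eq:tests}
\{\Delta_{k_1}\le-Mn^{1/3}\},\qquad\{\Delta_{k_2}\le-Mn^{1/3}\},\qquad\{\Delta_{k_2}-\Delta_{k_1}\in I\}.
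\end{equation}
Here $I$ is any deterministic interval of length $M^{1/4}n^{1/3}$.

For \eqref{eq:a}, let $k\in\{k_1,k_2\}$. Then $s_k\le0$, and Lemma \ref{lem:leader}(ii) with $\sigma=0$ gives $\hat V_k\le h_k(\sI_0)+O_P(n^{1/3})$. The labels $j<j_0$ fill $O(M)$ blocks. By \eqref{eq:one} and \eqref{eq:blocks},
\[
\Big|\hat V_k\vee\max_{j<j_0}H_k(\sI_j)-\max_{j<j_0}h_k(\sI_j)\Big|\le\big(O_P(1)+C\log(2+M)\big)n^{1/3}.
\]
Suppose that these sources realize $\hat X_k$ for both values of $k$. Then, off a negligible event, the third event in \eqref{eq:tests} occurs for an interval $I$ depending only on $y$, $n$ and $M$. Otherwise $\hat X_k=\max_{j\ge j_0}H_k(\sI_j)$ for one of the two values. By Lemma \ref{lem:compress}, one of the first two events then occurs, again off a negligible event. This proves \eqref{eq:a}.

For \eqref{eq:b} we have $j_0=0$. Off a negligible event, Lemma \ref{lem:compress} gives $\hat W_{k_1}\le\hat W_n-Mn^{1/3}$, and Lemma \ref{lem:leader} gives $\hat V_{k_1}\le\hat X^*_{k_1}\le\bar S(s_n)+Mn^{1/3}$. The event in \eqref{eq:b} then implies the first event in \eqref{eq:tests}.

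For \eqref{eq:c} we have $s_n\ge Mn^{2/3}$. Thus $\hat V_n\ge H_n(\sL_{s_n})=\bar S(s_n)+O_P(n^{1/3})$, while Lemma \ref{lem:leader}(ii) gives $\hat W_n^*\le\bar S(s_n)-Mn^{1/3}+O_P(n^{1/3})$. Now use \eqref{eq:couple}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cutoff}}
Write $T=T_n(y)$. Since $h_n(\sI_j)=b_j-g_j(t)$, inequality \eqref{eq:g} gives
\begin{align}
h_n(\sI_j)&\le-(t-T)(s_n+j)/(4n)\quad\text{for all }j,&&\text{if }T\le t\le2n,\label{eq:after}\\
\max_jh_n(\sI_j)&\ge(T-t)s_n/n,&&\text{if }n/2<t\le T.\label{eq:before}
\end{align}
For \eqref{eq:before}, note that a label with $t_j=T>n/2$ has $b_j=g_j(T)$.

\subsubsection{Finite variance}
Suppose that $t=T\pm Mn^{2/3}$ and $s_n\ge Mn^{2/3}$, with $M\geq1$. Put $\Lambda=s_nn^{-1/3}$. Then $\Lambda\ge Mn^{1/3}$ and $\Lambda\ge\sqrt{s_n}$, so $\bar S(s_n)=O_P(\Lambda)$.

For the plus sign, the condition on $s_n$ always holds. By \eqref{eq:after} and \eqref{eq:blocks}, $\hat W_n\le-M\Lambda/4+O_P(n^{1/3})$. So \eqref{eq:c} gives $d_y(t)\le\eps$ for $M$ large.

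For the minus sign, \eqref{eq:before} gives $\hat W_n\ge M\Lambda-O_P(n^{1/3})$, and \eqref{eq:b} gives $d_y(t)>\eps$ for $M$ large. If the condition on $s_n$ fails, then $T<n/2+2Mn^{2/3}$, and \eqref{eq:a} gives $\tmix(y,\eps)\ge T-3Mn^{2/3}$.

\subsubsection{Optimality of the window}
Let all $y_i\ge1$, so that $b_j\le0$, and let $t=n/2-Mn^{2/3}$. By \eqref{eq:h}, \eqref{eq:blocks} and Lemma \ref{lem:leader}(ii), there is $R=R(M)$ such that $\hat W_n\vee\hat W^*_n\le Rn^{1/3}$ with probability at least $3/4$. This event is independent of $(S(s))_{s\ge0}$. Given that path, \eqref{eq:one} for $\sL_{n^{2/3}}$ shows that $\hat V_n\ge\bar S(n^{2/3})-Rn^{1/3}$ with probability at least $3/4$, after enlarging $R$. By \eqref{eq:couple},
\[
1-d_y(t)\ge\tfrac12\,\PP\big(\bar S(n^{2/3})>2Rn^{1/3}\big).
\]
The right side has a positive limit.

\subsubsection{Finite mean}
Fix $\delta\in(0,1/10)$. At $t=T+\delta n$, \eqref{eq:after} and \eqref{eq:log} give $\hat W_n\le-\delta^2n/4+o_P(n)$. Lemma \ref{lem:leader}(i) gives $\hat W^*_n\le-cn$ with probability tending to one, and hence $\hat V_n=o_P(n)$. So $d_y(t)\to0$ by \eqref{eq:couple}.

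If $t=T-\delta n\ge n/2+\delta n$, then \eqref{eq:before} gives $\Delta_0(Y(t))=\bar S(t)-\hat X_n\le-\delta^2n+o_P(n)$. Under $\pi_n$ we have $\Delta_0=o_P(n)$. So $d_y(t)\to1$.

It remains to prove that $d_y(t)\to1$ at $t=n/2-\delta n$, uniformly in $y$. Let $k=\lceil(1-\delta)n\rceil$ and $i\in\{k,n\}$. Since $i/(2t)\ge1+\delta$,
\[
\sup_{0\le s<t}h_i(\sL_s)-h_i(\sL_0)\le\sup_{s\ge0}\{S(s)-(1+\delta)s\}<\infty\quad\text{a.s.}
\]
By \eqref{eq:log} and \eqref{eq:recent}, $\hat X_i=\max_{j\le i}h_i(\sI_j)+O_P(n^{1/3}\log n)$. So with probability tending to one, $\Delta_k(Y(t))$ lies in a deterministic interval of length $n^{2/5}$.

For the stationary process, Lemma \ref{lem:leader}(i) and \eqref{eq:log} give
\[
\hat X_i^*=\sup_{|s-s_i|\le\delta n/8}h_i(\sL_s)+O_P(n^{1/3}\log n).
\]
The time intervals for $i=k$ and $i=n$ are at least $\delta n/5$ apart. The difference of the two suprema is the increment of $S$ across the separating interval, plus an independent variable. By the Kolmogorov--Rogozin inequality \cite[Chapter III]{Pe}, that increment falls in a given interval of length $w\ge1$ with probability at most $Cw/\sqrt{\delta n}$. Hence, under $\pi_n$, the probability that $\Delta_k$ lies in a given interval of length $n^{2/5}$ tends to zero, uniformly in the interval. \qed

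\subsection{Proof of Theorem \ref{thm:gauss}}
Let $t\le2n$. The variable $\bar S(s_n)/\sqrt{m_2s_n}$ is asymptotically standard normal and is independent of $\hat W_n$. Also $n^{1/3}=o(\sqrt{s_n})$. So \eqref{eq:b} and \eqref{eq:c} give the first formula. The second follows from \eqref{eq:log}. For $t\ge2n$ all the expressions are uniformly $o(1)$, by Theorem \ref{thm:cutoff} and because $\hat W_n$ and all the $h_n(\sI_j)$ are at most $n-t$. \qed

\section{Leader with Exponential Jump Sizes}\label{sec:exp}
From now on $\theta=\mathrm{Exp}(1)$. We also use the \emph{$\lambda$-leader}, whose jumps have intensity $e^{-\lambda z}dz$. The system with a $\lambda$-leader at time $t$, multiplied by $\lambda$, has the law of the original system at time $t/\lambda$ started from $\lambda y$; compare \cite[Remark 3.4]{BBI}.

\subsection{Approach}
We must show that the law of the gaps barely changes when they are resampled from $\pi_n$ given a coarse description of their partial sums. To do so we run the system with a slightly faster leader, shrink its gaps, and then resample. With high probability every particle moves backward, by a small amount. Proposition \ref{prop:ratio} shows that such a move can reduce the density only slightly.

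\subsection{Transition density}
Consider particles $0,\dots,N$ started at $0=x_0\ge\dots\ge x_N$, and put $x_{-1}=x_{-2}=0$. Let
\[
\clu=\{u\in\RR^{N+1}:\ u_0>\dots>u_N,\ \ u_N<0,\ \ u_i>x_{i-2}\text{ for all }i\}.
\]
For $k\in\mathbb Z$ and $u\in\clu$ define
\[
J_k(z)=\mathbf 1_{z\ge0}\sum_{p\ge0\vee(-k)}\frac{t^pz^{p+k}}{p!\,(p+k)!},\qquad
q(u)=e^{tu_N}\det\Big[J_{i-j-1}\big((u_i\wedge0)-(x_j\vee u_N)\big)\Big]_{i,j=0}^N .
\]
We have $\partial_tJ_k=J_{k+1}$, and $J_k'=J_{k-1}$ on $[0,\infty)$. On all of $\RR$, the function $J_k$ is absolutely continuous for $k\ge1$ and $C^1$ for $k\ge2$.

\begin{proposition}\label{prop:density}
With a $\lambda$-leader, the law of $X(t)$ restricted to $\clu$ has density $e^{-t/\lambda-\lambda u_0}q(u)$.
\end{proposition}
\begin{proof}
Replacing $(t,x,u)$ by $(t/\lambda,\lambda x,\lambda u)$ multiplies $q$ by $\lambda^{-N-1}$. So we may take $\lambda=1$.

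\emph{Particles to the right of $0$.} Let $\nu(t)$ be the number of particles in $(0,\infty)$. While $\nu=k\in[1,N]$, their density, killed at the next crossing of $0$, evolves under the operator
\[
\varphi\mapsto\int_{u_1}^{u_0}\varphi(u^{0\to v})e^{v-u_0}dv+\sum_{i=1}^{k-1}\int_{u_{i+1}}^{u_i}\varphi(u^{i\to v})dv-(1+u_0)\varphi(u).
\]
Here $u_k=0$, and $u^{i\to v}$ is $u$ with $u_i$ replaced by $v$. The operator acts boundedly on functions on each set $\{u_0\le R\}$, so the evolution is unique. It maps $e^{-u_0}$ to $-e^{-u_0}$. The next particle lands in $dv\subset(0,u_{k-1})$ at rate $dv$.

By induction from the leader's first jump, the crossing times are the first $N+1$ points of a rate one Poisson process. Moreover, given $\nu$ on $[0,t]$ with $\nu(t)=k\in[1,N]$, the first $k$ positions have density $e^{-u_0}$ on $\{u_0>\dots>u_{k-1}>0\}$. All of this is independent of the points of $\clp$ with negative position.

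\emph{Particles to the left of $0$.} Fix $l<0$, and kill the system when a point of $\clp$ falls in $(l,X_N)$. For $0\le k\le N$ and $0\ge u_k\ge\dots\ge u_N\ge l$, let
\[
F_k(u_k,\dots,u_N)=\PP\big(\nu(t)=k,\ X_i(t)\le u_i\text{ for }i\ge k,\text{ not killed by time }t\big).
\]
Introduce the row vectors $\bv_i(z)=\big(J_{i-j}(z-(x_j\vee l))\big)_{j=0}^N$. We claim that
\begin{equation}\label{eq:det}
F_k(u)=e^{(l-1)t}\det\big[\bv_{-1}(0),\dots,\bv_{k-2}(0),\bv_k(u_k),\dots,\bv_N(u_N)\big].
\end{equation}

Put $u_{N+1}=l$. The event defining $F_k$ is entered by a crossing from $\nu=k-1$. It is left by a crossing, by a point in $(u_k,0)$, or by a point in some $(u_{i+1},X_i)$ with $i\ge k$. On the event, $(X_i-u_{i+1})^+=\int_{u_{i+1}}^{u_i}\mathbf 1_{X_i>v}\,dv$. Therefore, with $F_{-1}=0$,
\begin{equation}\label{eq:ode}
\partial_tF_k(u)=(l-1)F_k(u)+F_{k-1}(0,u_k,\dots,u_N)+\sum_{i=k}^N\int_{u_{i+1}}^{u_i}F_k(u^{i\to v})\,dv .
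\end{equation}

If some $u_i<x_i$, both sides of \eqref{eq:det} vanish, since rows $i,\dots,N$ are zero in columns $0,\dots,i$. Otherwise $\bv_{i+1}$ is a primitive of $\bv_i$ on $[u_{i+1},u_i]$. The $i$th integral in \eqref{eq:ode} then replaces row $i$ by $\bv_{i+1}(u_i)-\bv_{i+1}(u_{i+1})$. The second vector is the next row, or is zero if $i=N$. The first is the time derivative of row $i$. Differentiating one of the first $k$ rows in time also repeats the next row, except for the last of them, which produces the term $F_{k-1}$. So the right side of \eqref{eq:det} solves \eqref{eq:ode}.

At $t=0$ the first row vanishes if $k\ge1$. If $k=0$, the matrix is triangular with determinant $\prod_i\mathbf 1_{u_i\ge x_i}$. Gronwall's inequality proves \eqref{eq:det}.

Now differentiate \eqref{eq:det} in $u_k,\dots,u_N$ and multiply by $e^{-u_0}$. On $\clu\cap\{u_N>l\}$, the killed system has density $e^{(l-1)t-u_0}\det[\bv_{i-1}(u_i\wedge0)]_{i=0}^N$. Take $l$ to be the largest multiple of $2^{-m}$ strictly below $u_N$, and let $m\to\infty$. Killing requires a point of $\clp$ in $(l,X_N(t))\times(0,t]$, so its probability tends to zero. The result follows by monotone convergence and right-continuity of the $J_k$.
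\end{proof}

We compare $q$ with the distribution function of the frozen system, shifted by one label:
\[
\tau(u)=\PP\big(W_{i-1}(t)\le u_i\text{ for }1\le i\le N\big).
\]
It is positive on $\clu$, since with positive probability no particle of $W$ moves.

\begin{proposition}\label{prop:ratio}
If $u,u'\in\clu$, $u'\le u$ coordinatewise and $u'_N=u_N$, then
\[
\frac{q(u')}{\tau(u')}\ge\frac{q(u)}{\tau(u)}.
\]
\end{proposition}
\begin{proof}
Take $l=u_N$. Put $\bar u_p=u_p\wedge0$, $\bar u_{N+1}=l$ and $\br_p=\bv_{p-1}(\bar u_p)$. By the definition of $q$, and by \eqref{eq:det} with $k=0$,
\[
q=e^{tl}\det[\br_0,\dots,\br_N],\qquad\tau=e^{tl}\det[\br_1,\dots,\br_{N+1}].
\]
For the second identity, note that $W_{N-1}(t)\le l$ forces $W_N(t)\le l$ and excludes killing.

We can pass from $u'$ to $u$ inside $\clu$ by raising the coordinates $0,1,\dots,N-1$ in turn. Both functions are continuous along this path, and neither depends on $u_i$ when $u_i\ge0$. So it suffices to prove that $q\,\partial_i\tau-\tau\,\partial_iq\ge0$ when $i<N$ and $u_i<0$.

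Because $u_i>x_{i-2}$, the row $\br_i$ is $C^1$ in $u_i$, with derivative $\br_i'=\bv_{i-2}(u_i)$. The three-term Pl\"ucker relation for the vectors $\br_0,\br_i',\br_i,\br_{N+1}$ gives $q\,\partial_i\tau-\tau\,\partial_iq=e^{2tl}D_1D_2$, where
\[
D_1=\det[\br_0,\dots,\br_{i-1},\br_{i+1},\dots,\br_{N+1}],\qquad
D_2=\det[\br_1,\dots,\br_{i-1},\br_i',\br_i,\dots,\br_N].
\]
Let $k\le i$ be the number of nonnegative coordinates of $u$. By \eqref{eq:det},
\begin{align*}
e^{(l-1)t}D_1&=(\partial_k\cdots\partial_{i-1}F_k)(\bar u_k,\dots,\bar u_{i-1},\bar u_{i+1},\dots,\bar u_{N+1}),\\
e^{(l-1)t}D_2&=(\partial_{i-1}\cdots\partial_NF_0)(\bar u_1,\dots,\bar u_{i-1},\bar u_i,\bar u_i,\bar u_{i+1},\dots,\bar u_N).
\end{align*}
Here $\partial_p$ acts on the argument belonging to particle $p$. The second line is a limit from points where the differentiated arguments are distinct and exceed $l$. Mixed derivatives of a distribution function in distinct variables are nonnegative. Hence $D_1,D_2\ge0$.
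\end{proof}

\subsection{Scaling limit}
We use three known facts.
\begin{itemize}
\item[(F1)] \cite[Theorem 1.7 and the remark on the choice of direction]{DV}. Put $p(\xi,r)=(\kappa^2\xi-\kappa^3r,\ \kappa^2\xi+\kappa^3r)$. In a suitable coupling, the longest chain from $p(\xi,r)$ to $p(\zeta,r')$ has length $2\kappa^3(r'-r)+\kappa\,(\mathcal L(\xi,r;\zeta,r')+o(1))$, locally uniformly on $\{r<r'\}$. Here $\mathcal L$ is the directed landscape, which is continuous, and $\cls(\xi,\zeta)=\mathcal L(\xi,0;\zeta,1)$.
\item[(F2)] \cite{DOV}. The law of $\cls$ is invariant under diagonal shifts. Each $\cls(\xi,\zeta)+(\xi-\zeta)^2$ has the GUE Tracy--Widom law, whose support is $\RR$. Almost surely this field is $O(\log^2(2+|\xi|+|\zeta|))$.
\item[(F3)] \cite[Theorem 1.2]{SV}. Let $F\not\equiv-\infty$ be bounded above and equal to $-\infty$ off a compact set. On every compact interval, the increments of $\sup_\xi\{F(\xi)+\cls(\xi,\cdot)\}$ have a law absolutely continuous with respect to that of Brownian motion with variance parameter $2$.
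\end{itemize}

Assume the hypotheses of Theorem \ref{thm:kpz}, and let $t=n/2+\alpha\kappa^2$ with $\alpha>\alpha_*$. Choose $\delta\in(0,1)$ with $\alpha-3\delta>\alpha_*$. Put $N=n+\lfloor2\delta\kappa^2\rfloor$, and add particles $n+1,\dots,N$ started at $x_n-10n$. They do not affect the first $n$ gaps. Set $\zeta_k=s_k/\kappa^2$, so that $\zeta_n=\alpha$ and $\zeta_N\to\alpha-\delta$.

By (B), there is $R$ such that $b_j\le g_j(t-3\delta\kappa^2)$ for $R\kappa^2\le j\le n$ and $n$ large. Hence $f(\xi)\le(\alpha-3\delta-\xi)^2$ for $\xi\le-R$. By (F2), $\fw$ and $\fh$ are then finite and continuous on $[\alpha-\delta,\infty)$. For the same $j$, with $R$ large, \eqref{eq:g} and \eqref{eq:h} give
\[
h_n(\sI_j)\le-\frac{3\delta\kappa^2(j-C\kappa^2)}{2t},\qquad h_N(\sI_j)-h_n(\sI_j)\le\frac{2\delta\kappa^2(j+C\kappa^2)}{2t}.
\]
Also $b_j\le C\kappa$ for $j\le R\kappa^2$. Since $t\sim\kappa^3$, we obtain
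\begin{equation}\label{eq:far}
h_N(\sI_j)\le C\kappa-\frac{\delta j}{3\kappa},\qquad0\le j\le N.
\end{equation}

For $|\beta|\le1$ define $\lambda$ by $1/\lambda=1+\beta/\kappa$. Let $U^\beta$ be the configuration at time $t$ with a $\lambda$-leader. Put $G^\beta_n(\zeta_k)=\kappa^{-1}(U^\beta_k+k-t)$, interpolated linearly and extended by constants. Define $\fh_\beta$ as in \eqref{eq:fp}, with $B(\xi)+2\beta\xi$ in place of $B(\xi)$. By (F2), the $\fh_\beta$ are locally bounded uniformly in $\beta$, and $\fh_\beta\to\fh$ locally uniformly as $\beta\to0$.

\begin{lemma}\label{lem:limit}
(i) In law, locally uniformly on $[\alpha-\delta,\infty)$, $G_n^\beta$ converges to $\fh_\beta$, and $\zeta_k\mapsto\kappa^{-1}\hat W_k$ converges to $\fw$.

(ii) For every $\eps>0$,
\[
\lim_{R\to\infty}\ \sup_{|\beta|\le1}\ \limsup_{n\to\infty}\ \PP\Big(\max_{k:\,\zeta_k\ge R}\big|G_n^\beta(\zeta_k)/\zeta_k-2\beta\big|>\eps\Big)=0 .
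\]
\end{lemma}
\begin{proof}
(i) Consider labels $k_0\le k\le N$ with $\zeta_{k_0}$ bounded. By \eqref{eq:far} and \eqref{eq:blocks}, every $\sI_j$ with $j\ge2R\kappa^2$ is strictly lower than $\sI_0$ at label $N$, with probability tending to one as $n\to\infty$ and then $R\to\infty$. The $\lambda$-leader satisfies \eqref{eq:kolm}, so Lemma \ref{lem:leader}(ii) holds for it. Hence, in the same sense, every $\sL_s$ with $s\ge R\kappa^2$ is strictly lower than $\sL_0$ at label $k_0$. By Lemma \ref{lem:order}, all these sources may be ignored for all $k\in[k_0,N]$ at once.

Let $P=(j,a,s)$ be a remaining source. Put $\xi=(2s-j)/(2\kappa^2)$ and $e=(a+j-s)/\kappa$. By (F1), the longest chain from $(a,s)$ to $(t-k+\kappa\chi,t)$ has length
\[
k-j+\kappa\big(e-\chi+\cls(\xi,\zeta_k)+o(1)\big),
\]
uniformly for bounded $e$ and $\chi$. Thus $\kappa^{-1}H_k(P)=e+\cls(\xi,\zeta_k)+o(1)$ for bounded $e$. Sources with very negative $e$ may be ignored, by monotonicity in $a$. For $\sI_j$ we have $e=f_n(\xi)$. For $\sL_s$ we have $e=\kappa^{-1}\bar S(\kappa^2\xi)$, which converges as a process to $B(\xi)+2\beta\xi$, independently of $\clp$. Take suprema, use (A), and let $R\to\infty$.

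(ii) Replacing $y$ by $\lambda y$ increases $b_j^+$ by at most $|1-\lambda|j$. By \eqref{eq:g}, $T_n(\lambda y)\le T_n(y)+C\kappa^2$. Let $k=n-\lfloor2R_0\kappa^2\rfloor$. The time $t_j$ in \eqref{eq:defs} has derivative at least $1/2$ in $n-j$. So the system formed by the first $k$ gaps has
\[
T_k(\lambda y)\le T_n(\lambda y)-(n-k)/2\le t/\lambda-(R_0-C)\kappa^2 .
\]
By Theorem \ref{thm:cutoff}, the law of the first $k$ gaps $Z_1,\dots,Z_k$ of $\lambda U^\beta$ is arbitrarily close to $\mathrm{Exp}(1)^{\otimes k}$ in total variation if $R_0$ is large, uniformly in $\beta$. For $i<k$,
\[
G_n^\beta(\zeta_i)=G_n^\beta(\zeta_k)+2\beta(\zeta_i-\zeta_k)+(\lambda\kappa)^{-1}\sum_{i<p\le k}(Z_p-1).
\]
The first term is tight by (i). For independent Exponential variables, Kolmogorov's inequality on dyadic intervals bounds the last term by $\eps\zeta_i/2$ for all $\zeta_i\ge R$, with probability tending to one as $R\to\infty$. Let $R\to\infty$ and then $R_0\to\infty$.
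\end{proof}

\begin{lemma}\label{lem:psi}
For a compact interval $I\subset[\alpha-\delta,\infty)$, the function $\Psi(g)=\PP(\fw\le g\text{ on }I)$ is positive and continuous on $C(I)$.
\end{lemma}
\begin{proof}
Consider the decreasing event that $f(\xi)+\cls(\xi,\zeta)\le g(\zeta)$ on a given set of pairs $(\xi,\zeta)$. By (F2), it has positive probability for the set $(-\infty,-R]\times I$ if $R$ is large. By (F2) and continuity of $\cls$, it also has positive probability for a small neighborhood of any point. Finitely many such neighborhoods cover $[-R,0]\times I$. The Harris inequality for $\clp$ passes to $\cls$ through (F1). Hence $\Psi(g)>0$.

For continuity it suffices to show that $\Theta=\max_I(\fw-g)$ has no atom. The supremum defining $\fw$ on $I$ is almost surely attained in a bounded set, so we may assume that $f=-\infty$ off a compact set. Let $\Theta_m$ be the same functional of $\cls(\cdot+m,\cdot+m)$. The sequence $(\Theta_m)$ is stationary. By the Cauchy--Schwarz inequality, an atom of mass $p$ would give $\limsup_m\PP(\Theta_0=\Theta_m)\ge p^2$.

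Let $\fw_m(\zeta)=\sup_\xi\{(f(\xi)\vee f(\xi-m))+\cls(\xi,\zeta)\}$. By (F2), with probability tending to one,
\[
\Theta_m-\Theta_0=\max_I\big(\fw_m(\cdot+m)-g\big)-\max_I(\fw_m-g).
\]
The right side depends only on the increments of $\fw_m$. For Brownian increments it is almost surely nonzero once $I$ and $I+m$ are disjoint. By (F3) the same holds for $\fw_m$. So $p=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:kpz}}
\subsubsection{Lower bounds}
Let $\alpha<\alpha_*$ and $t=n/2+\alpha\kappa^2$. By (B), there are labels $j$ with $j/\kappa^2\to\infty$ and $t_j\ge t+c\kappa^2$. For them $b_j=g_j(t_j)$, and \eqref{eq:g} gives $h_n(\sI_j)/\kappa\to\infty$. So $\hat W_n/\kappa\to\infty$ in probability.

Fix $M$ and let $k=n-\lfloor Mn^{2/3}\rfloor$. Both $\hat V_k$ and $\max_{j<j_0}H_k(\sI_j)$ are at most $O_P(\kappa)$, by Lemma \ref{lem:leader} and because $j_0=O(\kappa^2)$. Lemma \ref{lem:compress} then gives $\Delta_k(Y(t))\le-Mn^{1/3}$, with probability tending to one as $n\to\infty$ and then $M\to\infty$. This is the first event in \eqref{eq:tests}. Hence $d_{y^n}(t)\to1$.

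Now let $\alpha>\alpha_*$, and let $\mathcal D$ be the claimed limit. For a gap vector $z$ put
\[
\omega_z(r)=\kappa^{-1}\Delta_{n-\lfloor2\kappa^2r\rfloor}(z),\qquad0\le r\le\kappa .
\]
By Lemma \ref{lem:limit}, $\omega_{Y(t)}$ converges in law to $\fh(\alpha+\cdot)-\fh(\alpha)$. Under $\pi_n$, the path $\omega_z$ converges in law to $B$. Total variation distance is lower semicontinuous under weak convergence, so $\liminf d_{y^n}(t)\ge\mathcal D$.

\subsubsection{Upper bound}
Fix a small $\eta>0$. We choose parameters in the order $R$, $\beta\in(0,1/16)$, $M$, $\gamma$, and then take $n$ large.

Partition $\RR_+^n$ into cells by recording, for each $r\in\{\gamma,2\gamma,\dots,M\}$, which interval of a grid of mesh $\gamma$ contains $\omega_z(r)$. Shift the grid so that it avoids the atoms of the variables $\fh(\alpha+r)-\fh(\alpha)$.

Let $U=U^\beta$ and $A=U_N$, and let $Z\in\RR_+^N$ be the gap vector of $\lambda U$. Obtain $Z'$ from $Z$ by resampling the first $n$ coordinates from $\pi_n$ conditioned on their cell. If that cell is $\pi_n$-null, use $\pi_n$ itself. This resampling kernel $\mathcal R$ preserves $\pi_N$. Let $U'$ be the configuration with last particle at $A$ and gaps $Z'$.

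\medskip\noindent\emph{Step 1: the configurations are ordered and close.} We claim that for each fixed $\beta$, if $M$ is large and then $\gamma$ is small, then with probability at least $1-\eta$,
\begin{equation}\label{eq:close}
0\le U_k-U'_k\le4\beta\kappa(1+\zeta_k-\zeta_N),\qquad0\le k\le N.
\end{equation}
By Lemma \ref{lem:limit}, $\sum_{i>k}Z_i=(N-k)(1+o_P(1))$ uniformly in $k\le n$. For $k\ge n$ we have $U_k-U'_k=(\beta/\kappa)\sum_{i>k}Z_i$, and \eqref{eq:close} follows. For $k<n$ and $r=\zeta_k-\alpha$,
\[
\kappa^{-1}(U_k-U_k')=2\beta(\delta+r)(1+o_P(1))+\omega_Z(r)-\omega_{Z'}(r).
\]
So it suffices to have $|\omega_Z(r)-\omega_{Z'}(r)|\le\beta(\delta+r)$ for all $r$.

The two paths differ by at most $\gamma$ at $r=\gamma,2\gamma,\dots,M$. For $r\ge M$, the required bound follows for $M$ large from Lemma \ref{lem:limit}(ii), applied to $Z$, and from Kolmogorov's inequality, applied to the fresh Exponential coordinates of $Z'$. On $[0,M]$, the path $\omega_Z$ has a continuous limit in law. Between consecutive multiples of $\gamma$, the coordinates of $Z'$ given their sum are uniform spacings. So $\omega_{Z'}$ deviates from its linear interpolation, asymptotically, by $M/\gamma$ Brownian bridges of duration $\gamma$. Their maximum tends to zero in probability as $\gamma\to0$. This proves the claim.

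On the event \eqref{eq:close}, both $U$ and $U'$ lie in $\clu$, up to a probability tending to zero. Indeed, Lemma \ref{lem:limit} gives $U_N<0$ and $U'_k+k-t\ge-O_P(1)(\kappa+(N-k)/\kappa)$ for all $k$. On the other hand, \eqref{eq:far} gives
\[
x_j+j-t=h_N(\sI_j)-(N-j)+\frac{(N-j)^2}{4t}\le-\frac{\delta\kappa^2}2-\frac{N-j}6 .
\]
So $U_k\ge U'_k>x_{k-2}$ for all $k$. In particular every particle has moved, and all gaps are almost surely positive.

\medskip\noindent\emph{Step 2: $\tau$ changes little.} Define $\tau^\le$ and $\tau^>$ like $\tau$, keeping only the constraints with $\zeta_i\le R$ and $\zeta_i>R$, respectively. All the constraints are decreasing in $\clp$. By the Harris inequality,
\[
\frac{\tau(U')}{\tau(U)}\ge\tau^>(U')\,\frac{\tau^\le(U')}{\tau^\le(U)} .
\]
The frozen system lies behind the system with any leader. Apply Lemma \ref{lem:limit}(ii) with $\beta=-1$. For $R$ large, it gives $\tau^>(u)\ge1-\eta$ whenever $u_k+k-t\ge-\kappa\zeta_k$ for all $k$ with $\zeta_k>R$. By the same lemma and \eqref{eq:close}, $U'$ satisfies this condition with probability at least $1-2\eta$. The choice of $R$ is uniform in $\beta\in(0,1/16)$.

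On the event \eqref{eq:close}, the last ratio is at least $\tau^\le(U-C_R\beta\kappa)/\tau^\le(U)$. By Lemmas \ref{lem:limit}(i) and \ref{lem:psi}, with $I=[\alpha-\delta,R]$, this converges in law to $\Psi(\fh_\beta-C_R\beta)/\Psi(\fh_\beta)$. The limit tends to $1$ almost surely as $\beta\to0$. So for $\beta$ small, with probability at least $1-C\eta$,
\begin{equation}\label{eq:tau}
\tau(U')\ge(1-\eta)^2\tau(U).
\end{equation}

\medskip\noindent\emph{Step 3: comparison of densities.} Write $q(a,z)$ for the value of $q$ at the configuration with last particle at $a$ and gaps $z$. We use Proposition \ref{prop:density}, with reference measure $da\,\pi_N(dz)$. On the events $\{X(t)\in\clu\}$ and $\{U\in\clu\}$, the pairs $(X_N(t),Y(t))$ and $(A,Z)$ have the respective densities
\[
e^{-t-a}q(a,z)\qquad\text{and}\qquad\lambda^{-N}e^{-t/\lambda-\lambda a}q(a,z/\lambda).
\]
Insert $A=t-N+\kappa G_n^\beta(\zeta_N)$ and expand in $\beta/\kappa$:
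\begin{equation}\label{eq:tilt}
\log\frac{\lambda^{-N}e^{-t/\lambda-\lambda A}}{e^{-t-A}}=\beta G_n^\beta(\zeta_N)-\beta^2\zeta_N+O(\beta^3)+o_P(1).
\end{equation}
For $\beta$ small, this is at most $\eta$ with probability at least $1-\eta$.

Let $E$ be the event that $U,U'\in\clu$, that \eqref{eq:close} and \eqref{eq:tau} hold, and that \eqref{eq:tilt} is at most $\eta$. Then $\PP(E)\ge1-C\eta$, with $C$ an absolute constant. On $E$, Proposition \ref{prop:ratio} gives
\[
(1-\eta)^3\lambda^{-N}e^{-t/\lambda-\lambda A}q(A,Z/\lambda)\le e^{-t-A}q(A,Z').
\]
Integrate this against $da\,\pi_N(dz)\mathcal R(z,dz')$, whose $(a,z')$-marginal is $da\,\pi_N(dz')$. We obtain
\[
(1-\eta)^3\,\PP(U'\in\cdot\,,\,E)\le\PP(X(t)\in\cdot).
\]
Therefore the laws of $U'$ and $X(t)$ are within $C\eta$ in total variation.

The law of the first $n$ gaps of $U'$ has a density with respect to $\pi_n$ that is constant on cells. Its distance to $\pi_n$ can thus be computed on cells. Returning to the original $n$ gaps, the triangle inequality gives
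\[
d_{y^n}(t)\le\frac12\sum_{\text{cells }\mathcal C}\big|\PP_{y^n}(Y(t)\in\mathcal C)-\pi_n(\mathcal C)\big|+C\eta .
\]
Each cell probability converges to the corresponding probability for $\fh(\alpha+\cdot)-\fh(\alpha)$ or for $B$. By Scheff\'e's lemma, the first term on the right converges, and its limit is at most $\mathcal D$. Letting $\eta\to0$ completes the proof. \qed

\end{document}
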